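\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{sublemma}{Sublemma}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{A short proof of subconvexity for $L$-functions on ${\rm GL}(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bound $L(1/2,\pi)\ll \|\mu\|^{\frac34-\frac1{288}+\eps}$ for Hecke--Maa{\ss} cusp forms on $\SL_3(\ZZ)$ with large Langlands parameter $\mu$. This contains the subconvexity theorem of Blomer and Buttcane for forms in generic position.
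\end{abstract}

\maketitle

\section{Introduction}

\subsection{The main result}
The subconvexity problem asks for a power saving over the bound for an $L$-function that follows from its functional equation. Let $\pi$ be the automorphic representation generated by a Hecke--Maa{\ss} cusp form for $\SL_3(\ZZ)$. We write $\mu=(\mu_1,\mu_2,\mu_3)$ for its Langlands parameter, so that $\mu_1+\mu_2+\mu_3=0$, and $\mu\in(i\RR)^3$ in the tempered case. If all $\mu_j$ have the same order of magnitude, the bound to be beaten is $L(1/2,\pi)\ll\|\mu\|^{3/4+\eps}$.\\

Blomer and Buttcane \cite{BB} were the first to do so. They obtained the exponent $\frac34-\frac1{120000}$ for $\mu$ in \emph{generic position}, meaning that $|\mu_j|\asymp|\mu_i-\mu_j|\asymp\|\mu\|$ for $i\neq j$, by applying the $\GL(3)$ Kuznetsov formula to an amplified fourth moment. Related results for $\GL(3)\times\GL(2)$ are due to Kumar, Mallesham and Singh \cite{KMS} and to Sharma \cite{Sh}. Nelson \cite{Ne2}, building on \cite{NV,Ne1}, treated $\GL(n)$ by period integrals and microlocal analysis. For $n=3$ he obtains the exponent $\frac34-\frac1{372}+\eps$ if $|\mu_j|\asymp\|\mu\|$ for all $j$, and he expects some saving to persist without this hypothesis \cite[Section 1.2]{Ne2}. See also Yang \cite{Ya} for an approach through a relative trace formula. The purpose of this paper is to give a short and complete proof of the following result.

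\begin{theorem}\label{thm1}
Let $\pi$ be generated by a Hecke--Maa{\ss} cusp form for $\SL_3(\ZZ)$ with Langlands parameter $\mu$. Then for every $\eps>0$ we have
$$L(1/2,\pi)\ll_\eps (1+\|\mu\|)^{\frac34-\frac1{288}+\eps}.$$
\end{theorem}

There is no condition on the position of $\mu$, so \cite[Theorem 1]{BB} is a special case. Of course the bound is subconvex only if the conductor is not much smaller than $\|\mu\|^3$.\\

The strategy is Nelson's. From \cite{Ne2} we take the $\GL(3)\times\GL(2)$ period, the shape of the two test vectors, the companion matrix \eqref{tau}, and the idea of using the centre of the enveloping algebra to control a bump function in the Kirillov model. The saving from the centre of $\GL(2)$ in Section \ref{generic} is an idea of Marshall and Nelson, see \cite{Ma,Ne1,HN}. Our use of amplification descends from Iwaniec and Sarnak \cite{IS} and from the bounds of Bourgain and Lindenstrauss \cite{BL} for the mass of Hecke eigenfunctions in tubes, and Sobolev inequalities were applied to periods by Bernstein and Reznikov \cite{BR}. We use no result from any of these papers. What we quote is standard theory, and it is stated in Sections \ref{stage} and \ref{prelim}.

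Two changes account for the brevity of the proof. First, the operator calculus of \cite{NV,Ne1} and the construction of an approximate projector are replaced by the Sobolev inequality on an interval. Secondly, the main global difficulty in \cite{Ne2} is to bound local $L^2$-norms of an Eisenstein series high in the cusp. We avoid it by showing that the \emph{cusp form} has little mass there. As a result we need to know only the mean and the $L^2$-norm of the Eisenstein series, and we can choose it so that the archimedean integral does not oscillate. No Kloosterman sums, special functions or stationary phase arguments occur.

\subsection{A heuristic outline}
Let $T\asymp\|\mu\|$, and let $H=\GL_2(\RR)$, a subgroup of codimension $4$ in $G={\rm PGL}_3(\RR)$. For a suitable unit vector $\varphi\in\pi$ and a suitable incomplete Eisenstein series $\Psi$ of norm $1$, unfolding gives
$$L(1/2,\pi)^2\approx T\int_{\GL_2(\ZZ)\bs H}\varphi\Psi .$$
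The modulus of the integral hardly changes if we move the $H$-orbit by $T^{-1/2}$ in two of the transversal directions and by $1$ in the other two. The orbit then sweeps out a tube of volume $T^{-1}$. By the Cauchy--Schwarz inequality the integral is at most about $T^{1/2}$, which is the convexity bound.

To do better, we must show that $\varphi$ does not correlate with a certain function supported on the tube. Since $\varphi$ is a Hecke eigenfunction, it is enough to show that the Hecke translates of this function are nearly orthogonal. A rational matrix outside $H$ moves most of the tube off itself. The matrices inside $H$ preserve it, but they add up to Hecke operators on $\GL(2)$, which have a spectral gap.

\subsection{Notation}
The value of $\eps>0$ may differ between occurrences. Implied constants may depend on $\eps$, but never on $\pi$. We put $e(x)=e^{2\pi ix}$. Vectors are rows, $e_j$ are the standard basis vectors and $E_{ij}$ the elementary matrices. Let
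$$G={\rm PGL}_3(\RR),\quad \Gamma={\rm PGL}_3(\ZZ)\cong\SL_3(\ZZ),\quad H=\GL_2(\RR),\quad \Gamma_H=\GL_2(\ZZ).$$
We embed $H$ in $G$ by $h\mapsto\diag(h,1)$. A number $z>0$ is identified with a scalar matrix in $H$, hence with $\diag(z,z,1)\in G$. Let $U\subseteq H$ be the group of matrices $u(x)=\left(\begin{smallmatrix}1&x\\&1\end{smallmatrix}\right)$, and let $Q\subseteq H$ be the lower triangular subgroup. We give $\mathcal X=\SL_2(\ZZ)\bs\SL_2(\RR)$ its invariant probability measure $dh$, and $\Gamma_H\bs H=\RR_{>0}\times\mathcal X$ the measure $d^\times z\,dh$.

\section{Setting the scene}\label{stage}

Let $T$ be the least perfect square exceeding $\|\mu\|$. We may assume that $T$ is large, and we put
$$R=T^{1/144}.$$
Our aim is the bound $L(1/2,\pi)^2\ll T^{3/2+\eps}/R$.

Let $A(m,n)$ be the Fourier coefficients of $\pi$, with $A(1,1)=1$ and $L(s,\pi)=\sum_n A(1,n)n^{-s}$. We have
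\begin{equation}\label{RS}
\sum_{m^2n\leq x}|A(m,n)|^2\ll T^\eps x\qquad\text{for all }x>0.
\end{equation}
Indeed, the associated Dirichlet series is $L(s,\pi\times\tilde\pi)/\zeta(3s)$, and by \cite[Theorem 2]{Li} its value at $1+\eps$ and its residue at $1$ are $O(T^\eps)$. The first fact gives \eqref{RS} for $x$ up to any fixed power of $T$. The second gives it for larger $x$, since a contour shift shows that $\sum|A(m,n)|^2e^{-m^2n/x}\ll T^\eps x+T^{O(1)}x^{1/2}$.

Write $L(s,\pi)^2=\sum_k\lambda(k)k^{-s}$. The Hecke relations (that is, Cauchy's identity for Schur polynomials) and \eqref{RS} give
\begin{equation}\label{lambda}
\lambda(k)=\sum_{m^2n=k}\sum_{c\mid n}A(m,n),\qquad \sum_{k\leq x}|\lambda(k)|\ll T^\eps x^{1+\eps}.
\end{equation}
Let $\mathfrak q=\prod_j(1+|\mu_j|)\ll T^3$. We apply the approximate functional equation \cite[Theorem 5.3, Proposition 5.4]{IK} to $L(s,\pi)^2$ and insert a smooth partition of unity. This gives
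\begin{equation}\label{afe}
L(1/2,\pi)^2\ll 1+T^\eps\sup_{N,V}|\mathcal L|,\qquad \mathcal L:=\sum_k\frac{\lambda(k)}{\sqrt k}V\Bigl(\frac kN\Bigr),
\end{equation}
where $N\leq\mathfrak qT^\eps$, and $V$ is smooth and supported in $[1,2]$ with $|V|,|V'|\leq1$. By \eqref{lambda} we have $\mathcal L\ll T^\eps N^{1/2}$, which suffices unless both $N$ and $\mathfrak q$ exceed $T^3/R^2$. As $\mathfrak q\ll|\mu_1\mu_2\mu_3|+T^2$, we may fix $N$ and $V$ and assume from now on that
\begin{equation}\label{ranges}
|\mu_1\mu_2\mu_3|\gg T^3R^{-2},\qquad R^{-1}\leq Z:=(T^3/N)^{1/2}\leq R.
\end{equation}

\section{Automorphic preliminaries}\label{prelim}

\subsection{Whittaker functions}\label{whit}
Let $\mathcal W$ be the Whittaker model of the smooth vectors of $\pi_\infty$. Its elements are smooth functions on $G$ with $W(vg)=e(v_{12}+v_{23})W(g)$ for upper triangular unipotent $v$. The group $G$ and its Lie algebra act on the right, and we write $gW$ and $XW$ for these actions. We need three facts.

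First, the Fourier series
\begin{equation}\label{fourier}
\varphi_W(g)=\sum_{\gamma\in U(\ZZ)\bs\SL_2(\ZZ)}\sum_{m\geq1}\sum_{n\neq0}\frac{A(m,|n|)}{m|n|}W\bigl(\diag(mn,m)\gamma g\bigr)
\end{equation}
converges absolutely and locally uniformly, and $W\mapsto\varphi_W$ is a $G$-equivariant map into $\pi\subseteq L^2(\Gamma\bs G)$, see \cite{Sha} and \cite[Chapter 6]{Go}. Secondly, the norm
$$\|W\|^2:=\int_{U\bs H}|W(h)|^2dh$$
is finite and $G$-invariant \cite{JS,Ba}. Thirdly, every smooth function on $H$ that transforms on the left by $u(x)\mapsto e(x)$ and has compact support modulo $U$ is the restriction of an element of $\mathcal W$ \cite[Proposition 5]{Ja}.

The Casimir elements $C_2=\sum E_{ij}E_{ji}$ and $C_3=\sum E_{ij}E_{jk}E_{ki}$ act on $\mathcal W$ by scalars $\chi_2,\chi_3$. By the Harish-Chandra isomorphism,
\begin{equation}\label{chi}
\chi_k=\mu_1^k+\mu_2^k+\mu_3^k+O(T^{k-1}).
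\end{equation}
Depending on conventions one has to replace $\mu$ by $-\mu$ here, which affects nothing.

\subsection{Hecke operators}\label{hecke}
For $d'\mid d$ and $D=\Gamma\diag(1,d',d)\Gamma$ we define an operator on $L^2(\Gamma\bs G)$ by
$$\mathcal T_{d',d}\,\phi(g)=\frac1d\sum_{\gamma\in\Gamma\bs D}\phi(\gamma g).$$
The sum has $O(d^{2+\eps})$ terms. The adjoint belongs to $D^{-1}$ and equals $\mathcal T_{d/d',d}$. These operators act on $\pi$ by scalars, and they are multiplicative in $(d',d)$ for coprime values of $d$. For a prime $p$ and $t=1/p$ we have (see \cite[Section 1.3]{HRR})
\begin{equation}\label{relations}
\begin{split}
\mathcal T_{1,p}\mathcal T_{1,p}^*&=\mathcal T_{p,p^2}+1+t+t^2,\\
\mathcal T_{p,p^2}\mathcal T_{p,p^2}^*&=\mathcal T_{p^2,p^4}+(1+t)\bigl(\mathcal T_{1,p^3}+\mathcal T_{p^3,p^3}+(2-t)\mathcal T_{p,p^2}+1+t+t^2\bigr).
\end{split}
\end{equation}
By the first relation, one of $\mathcal T_{1,p}$, $\mathcal T_{p,p^2}$ has an eigenvalue of modulus at least $1/2$ on $\pi$. We multiply this operator by a number of modulus $1$ to make the eigenvalue positive, and call the result $\mathcal S_p$.

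\subsection{The space of plane lattices}\label{lattices}
For $h\in\mathcal X$ let $\hgt(h)>1/2$ be the inverse length of a shortest non-zero vector of $\ZZ^2h$. A point of height $Y$ has a representative in $\diag(Y,Y^{-1})\Omega_0$ for a fixed compact set $\Omega_0$, and the points of height greater than $Y$ have measure $O(Y^{-2})$.

The Hecke operator that sums over the (rescaled) sublattices with cyclic quotient of order $n$ is self-adjoint on $L^2(\mathcal X)$. It has norm $O(n^{1+\eps})$ on the constants and $O(n^{3/4+\eps})$ on their orthogonal complement. This is the spectral theorem combined with the exponent $1/4$ towards the Ramanujan conjecture for $\GL(2)$, see \cite{GJ,COU}.

Finally, if $f$ is a bounded, compactly supported, measurable function on $\RR^2$ with integral $0$, then $E_f(h)=\sum_{x\in\ZZ^2\text{ primitive}}f(xh)$ satisfies
\begin{equation}\label{eis}
\int_{\mathcal X}E_f(h)\,dh=0,\qquad \|E_f\|_{L^2(\mathcal X)}\ll\|f\|_{L^2(\RR^2)}.
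\end{equation}
These are Siegel's mean value theorem and the Plancherel formula for incomplete Eisenstein series, see \cite[Theorem 1]{KY} with $n=1$.

\section{Key lemmas on the period}\label{key}

Theorem \ref{thm1} follows from three lemmas, which we state here and prove in Sections \ref{sec1}--\ref{sec3}.

Let $\omega(z)=V(Z^2/z^2)$, which is supported in $[Z/2,Z]$. For a bounded, compactly supported, measurable function $\Psi$ on $\mathcal X$ we define the period
$$\ell_\Psi(W)=\int_0^\infty\int_{\mathcal X}\varphi_W(zh)\Psi(h)\omega(z)\,dh\,d^\times z\qquad(W\in\mathcal W).$$
Let $\mathbf a=\diag(T^2,T)\in H$. Fix a non-zero smooth function $w_0\geq0$ on the three-dimensional space of lower triangular $2\times2$ matrices, supported where all entries have modulus at most $1/100$. By Section \ref{whit} there is $W_0\in\mathcal W$ with
\begin{equation}\label{W0}
W_0(\mathbf a\,u(\xi)q)=e(T\xi)\,w_0\bigl(T^{1/2}(q-1)\bigr)\qquad(\xi\in\RR,\ q\in Q)
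\end{equation}
and $W_0=0$ on the rest of $H$.

\begin{lemma}\label{lem1}
There is a function $\Psi$ as above with mean zero and $\|\Psi\|_2\ll T^{-1/4+\eps}$ such that
$$\mathcal L\ll T^{5/2}|\ell_\Psi(W_0)|+T^{1+\eps}.$$
\end{lemma}

Next we describe the tube. Put $\kappa=2\pi iT$ and
\begin{equation}\label{tau}
\tau=\begin{pmatrix}0&0&\beta\\1&0&\alpha\\0&1&0\end{pmatrix},\quad\text{so that}\quad
\tau^2=\begin{pmatrix}0&\beta&0\\0&\alpha&\beta\\1&0&\alpha\end{pmatrix},
\end{equation}
where $\alpha=(\mu_1^2+\mu_2^2+\mu_3^2)/(2\kappa^2)$ and $\beta=\mu_1\mu_2\mu_3/\kappa^3$. These numbers are bounded. They are real, since $\{-\overline{\mu_j}\}=\{\mu_j\}$ by unitarity. From \eqref{ranges} and \eqref{chi} we obtain
\begin{equation}\label{tauprop}
|\beta|\gg R^{-2},\qquad \chi_k=\kappa^k\tr(\tau^k)+O(T^{k-1})\quad(k=2,3).
\end{equation}
For a small absolute constant $r>0$, to be fixed in Section \ref{prelude}, let
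$$\theta(b)=\exp(b_1E_{13})\exp(b_2E_{23})\exp(b_3\tau)\exp(b_4\tau^2),\qquad b\in B:=[0,T^{-1/2}]^2\times[0,r]^2.$$

\begin{lemma}\label{lem2}
For every $\Psi$ there is $W\in\mathcal W$ with $\|W\|\ll T^{-5/4}$ and
$$|\ell_\Psi(W_0)|^2\ll T\int_B|\ell_\Psi(\theta(b)W)|^2db.$$
\end{lemma}

\begin{lemma}\label{lem3}
If $\Psi$ has mean zero, then for every $W\in\mathcal W$ we have
$$\int_B|\ell_\Psi(\theta(b)W)|^2db\ll T^\eps R^{-2}\|W\|^2\|\Psi\|_2^2.$$
\end{lemma}

\section{Proof of Theorem \ref{thm1}}

The three lemmas give
$$\mathcal L\ll T^{\frac52}\cdot T^{\frac12}\cdot T^\eps R^{-1}\cdot T^{-\frac54}\cdot T^{-\frac14}+T^{1+\eps}\ll T^{\frac32+\eps}R^{-1}.$$
We insert this into \eqref{afe} and take square roots. \hfill$\square$

\section{Proof of Lemma \ref{lem1}}\label{sec1}

Let
$$f(x_1,x_2)=x_1^{-1}e(-Tx_2/x_1)\quad\text{if }x_1>0\text{ and }0\leq x_2/x_1\leq T^{-1/2},$$
and $f=0$ otherwise. Let $f_0$ be $f$ times the characteristic function of $T^{-5}\leq x_1\leq T^5$. Then $\|f_0\|_2^2=10\,T^{-1/2}\log T$, and $f_0$ has integral zero because $T^{1/2}$ is an integer. We define
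$$\Psi(h)=\sum_{\substack{0\neq x\in\ZZ^2\\ \gcd(x)\leq T^7}}f_0(xh)=\sum_{j\leq T^7}E_{f_0(j\,\cdot)}(h).$$
This function is bounded and compactly supported. Since $\|f_0(j\,\cdot)\|_2=\|f_0\|_2/j$, it has mean zero and norm $O(T^{-1/4+\eps})$ by \eqref{eis}.

The condition on $\gcd(x)$ is invisible in $\ell_\Psi(W_0)$. To see this, suppose that $z\asymp Z$, $h\in\SL_2(\RR)$, and that a term of the series \eqref{fourier} for $\varphi_{W_0}(zh)$ is non-zero. Comparing determinants and bottom rows with \eqref{W0}, we find
\begin{equation}\label{nrange}
n>0,\qquad m^2n\asymp T^3/z^2\asymp N\leq T^4,\qquad \|e_2\gamma h\|\asymp T/(mz)\asymp(n/T)^{1/2}.
\end{equation}
A unimodular plane lattice with a primitive vector of length $\rho$ has no non-zero vector shorter than $\min(\rho,1/\rho)$. Hence $\hgt(h)\ll T^{3/2}$, and $f_0(xh)\neq0$ implies $\gcd(x)\ll T^{13/2}$.

We may therefore replace $\Psi(h)$ by the complete sum over $x=(c,c')\in\ZZ^2$. Unfolding the sum over $\gamma$ in \eqref{fourier}, we see that $\int_{\mathcal X}\varphi_{W_0}(zh)\Psi(h)dh$ equals
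$$\sum_{m,n\geq1}\frac{A(m,n)}{mn}\int_{U(\ZZ)\bs\SL_2(\RR)}W_0\bigl(z\diag(mn,m)h\bigr)\sum_{c,c'}f_0\bigl((c,c')h\bigr)dh.$$
The first factor of the integrand is multiplied by $e(nx)$ under $h\mapsto u(x)h$. Thus the terms with $c=0$ vanish. For $c\neq0$ we write $(c,c')=c\,e_1u(c'/c)$ and unfold each residue class of $c'$ modulo $c$. This produces the factor $\sum_{c'\,(c)}e(-nc'/c)$, which is $|c|$ if $c\mid n$ and $0$ otherwise. After the substitution $h\mapsto\diag(n^{-1/2},n^{1/2})h$ we arrive at
\begin{equation}\label{unfold}
\sum_{m,n\geq1}\frac{A(m,n)}{mn}\sum_{c\in\ZZ,\ c\mid n}|c|\int_{\SL_2(\RR)}W_0(zm\sqrt n\,h)\,f_0(cn^{-1/2}e_1h)\,dh.
\end{equation}

On the support of the integrand write $zm\sqrt n\,h=\mathbf a\,u(\xi)q$ with $q=\left(\begin{smallmatrix}q_1&\\q_3&q_2\end{smallmatrix}\right)$. The top row of this matrix is $T^2(q_1+\xi q_3,\xi q_2)$, and $t:=h_{12}/h_{11}$ lies in $[0,T^{-1/2}]$. Hence $\xi=tq_1/(q_2-tq_3)$. The support of $w_0$ now implies
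\begin{equation}\label{support}
T|\xi-t|\leq\tfrac1{40},\qquad h_{11}=T^{1/2}+O(1),\qquad \det(\mathbf a\,u(\xi)q)=T^3\bigl(1+O(T^{-1/2})\bigr).
\end{equation}
In particular only $c>0$ contributes. By \eqref{nrange} the truncation in $f_0$ has no effect, so $cf_0(cn^{-1/2}e_1h)=n^{1/2}f(e_1h)$. We integrate \eqref{unfold} against $\omega(z)$, put $k=m^2n$, replace $z$ by $z/\sqrt k$ and use \eqref{lambda}. This gives
\begin{equation}\label{identity}
\ell_\Psi(W_0)=\sum_k\frac{\lambda(k)}{\sqrt k}\int_0^\infty\int_{\SL_2(\RR)}W_0(zh)f(e_1h)\,V\Bigl(\frac kN\cdot\frac{T^3}{z^2}\Bigr)dh\,d^\times z.
\end{equation}

In the coordinates $zh=\mathbf a\,u(\xi)q$ the Haar measure is $\asymp d\xi\,dq_1\,dq_2\,dq_3$, the variable $\xi$ runs over an interval of length $\asymp T^{-1/2}$, and
$$W_0(zh)f(e_1h)=h_{11}^{-1}\,e\bigl(T(\xi-t)\bigr)\,w_0\bigl(T^{1/2}(q-1)\bigr).$$
By \eqref{support} the real part of this function is at least half its modulus. Its integral $I$ therefore satisfies
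$$|I|\asymp\iint|W_0(zh)f(e_1h)|\,dh\,d^\times z\asymp T^{-1/2}\cdot T^{-1/2}\cdot T^{-3/2}=T^{-5/2}.$$
Again by \eqref{support}, only $k\leq3N$ contribute to \eqref{identity}, and the last factor there is $V(k/N)+O(T^{-1/2})$. With \eqref{lambda} and $N\ll T^{3+\eps}$ we conclude that $\ell_\Psi(W_0)=I\cdot(\mathcal L+O(T^{1+\eps}))$. \hfill$\square$

\section{Proof of Lemma \ref{lem2}}\label{sec2}

For a smooth function $\Phi$ on $G$ and $K>0$ we write $\Phi\in\mathcal B(K)$ if
$$\Phi(q)=K\,w\bigl(T^{1/2}(q-1)\bigr)\qquad(q\in Q),$$
where $w$ is supported in the support of $w_0$, and $w$ and each of its derivatives are bounded independently of $\pi$. This is a condition only on the restriction of $\Phi$ to $Q$. We call $W\in\mathcal W$ \emph{localized} if $g\mapsto W(\mathbf ag)$ belongs to $\mathcal B(1)$. For example, $W_0$ is localized. The set $UQ$ has full measure in $H$, and left multiplication by $\mathbf a$ scales the measure on $U\bs H$ by $T^{-1}$. Hence a localized $W$ satisfies
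\begin{equation}\label{norm}
\|W\|^2\ll T^{-1}\cdot T^{-3/2}=T^{-5/2}.
\end{equation}
For a real $3\times3$ matrix $X$ let $X^\natural$ be the operator $X-\kappa\tr(\tau X)$.

\begin{sublemma}\label{sub1}
Let $W$ be localized.\\
{\rm(a)} If $X$ has bounded entries, then $T^{-1/2}X^\natural W$ is localized.\\
{\rm(b)} If $X=\tau$ or $X=\tau^2$, then $X^\natural W$ is localized.
\end{sublemma}

\textbf{Proof.} Let $\Phi(g)=W(\mathbf ag)$, and let $\partial_{ij}\Phi(g)=\frac d{ds}\Phi(\exp(sE_{ij})g)|_{s=0}$ denote derivatives on the left. We claim that
\begin{equation}\label{left}
(\partial_{ij}-\kappa\tau_{ji})\Phi\in\mathcal B(T^{1/2})\qquad(1\leq i,j\leq3).
\end{equation}
For $i<j$ the left hand side vanishes on all of $G$, because $\partial_{12}\Phi=\partial_{23}\Phi=\kappa\Phi$ and $\partial_{13}\Phi=0$. The vector fields $\partial_{11}$, $\partial_{22}$, $\partial_{21}$ and $\partial_{33}=-\partial_{11}-\partial_{22}$ are tangent to $Q$, so they map $\mathcal B(K)$ to $\mathcal B(T^{1/2}K)$. Since the corresponding entries of $\tau$ are zero, \eqref{left} holds in these cases too.

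For $\partial_{32}$ and $\partial_{31}$ we use the Casimir elements. Being central, they may be computed with left derivatives. We reorder their monomials so that the $\partial_{ij}$ with $i<j$ act first and those with $i=j$ act last. Every resulting monomial has weight zero for the diagonal torus, and those containing $\partial_{13}$ kill $\Phi$. The only other monomial containing $\partial_{31}$ is $\partial_{31}\partial_{12}\partial_{23}$, which occurs in $C_3$ with coefficient $3$. Therefore
\begin{align*}
\chi_2\Phi&=2\kappa\,\partial_{32}\Phi+2\kappa\,\partial_{21}\Phi+P_2\Phi,\\
\chi_3\Phi&=3\kappa^2\partial_{31}\Phi+\kappa P_1\partial_{32}\Phi+\kappa P_1'\partial_{21}\Phi+P_3\Phi,
\end{align*}
where $P_j,P_j'$ are polynomials of degree at most $j$ in $\partial_{11},\partial_{22}$ with absolute coefficients. By \eqref{tauprop} we have $\chi_2=2\kappa^2\alpha+O(T)$ and $\chi_3=3\kappa^3\beta+O(T^2)$. The first equation gives \eqref{left} for $\partial_{32}$, and in particular $\partial_{32}\Phi\in\mathcal B(T)$. The last three terms of the second equation then lie in $\mathcal B(T^{5/2})$, which gives \eqref{left} for $\partial_{31}$.

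Now we pass to derivatives on the right. For $q\in Q$ we have
$$X^\natural\Phi(q)=\sum_{i,j}(qXq^{-1})_{ij}(\partial_{ij}-\kappa\tau_{ji})\Phi(q)+\kappa\tr\bigl(\tau(qXq^{-1}-X)\bigr)\Phi(q).$$
The trace is a smooth function of $q$ vanishing at $q=1$, so multiplication by it maps $\mathcal B(1)$ to $\mathcal B(T^{-1/2})$. Together with \eqref{left} this proves (a).

For (b) we substitute $E_{ij}=\kappa\tau_{ji}+E_{ij}^\natural$ into $C_k$ for $k=2,3$ and expand:
$$\chi_k\Phi=\kappa^k\tr(\tau^k)\Phi+k\kappa^{k-1}(\tau^{k-1})^\natural\Phi+\cdots.$$
Each omitted term has $\nu\geq2$ factors $E_{ij}^\natural$ and a coefficient $O(T^{k-\nu})$. By repeated use of (a) it lies in $\mathcal B(T^{k-\nu/2})\subseteq\mathcal B(T^{k-1})$. Hence $(\tau^{k-1})^\natural\Phi\in\mathcal B(1)$ by \eqref{tauprop}. \hfill$\square$\\

Any smooth function $\phi$ on $[0,\rho]$ satisfies $|\phi(0)|^2\leq\frac2\rho\int_0^\rho(|\phi|^2+|\rho\phi'|^2)$. We apply this to $\phi(s)=e^{-s\kappa\tr(\tau X)}\ell_\Psi(g\exp(sX)W)$, where $g\in G$. Since $\kappa\tr(\tau X)$ is purely imaginary, we obtain
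$$|\ell_\Psi(gW)|^2\leq\frac2\rho\sum_{W'\in\{W,\,\rho X^\natural W\}}\int_0^\rho|\ell_\Psi(g\exp(sX)W')|^2ds.$$
Starting from $g=1$ and $W=W_0$, we use this inequality successively with
$$(X,\rho)=(E_{13},T^{-1/2}),\quad(E_{23},T^{-1/2}),\quad(\tau,r),\quad(\tau^2,r).$$
This bounds $|\ell_\Psi(W_0)|^2$ by $16r^{-2}T$ times a sum of $16$ integrals $\int_B|\ell_\Psi(\theta(b)W)|^2db$. By Sublemma \ref{sub1} each $W$ that occurs is localized. We keep the largest integral and recall \eqref{norm}. \hfill$\square$

\section{Proof of Lemma \ref{lem3}}\label{sec3}

\subsection{Prelude}\label{prelude}
We normalize $\|W\|=\|\Psi\|_2=1$. The bottom rows in \eqref{tau} show that $E_{13},E_{23},\tau,\tau^2$ form a basis of ${\rm Lie}(G)/{\rm Lie}(H)$ for all $\alpha,\beta$. Since $(\alpha,\beta)$ lies in a fixed compact set, the inverse function theorem provides an absolute $r>0$ such that $(h,b)\mapsto h\theta(b)$ is injective on $H\times[0,r]^4$, and the Haar measure of $G$ becomes $J(b)\,dh\,db$ with $J(b)\asymp1$. From now on we absorb $J(b)$ into $db$. We also take $r$ so small that the matrices $\theta(b)\theta(b')^{-1}$ with $b,b'\in B$ have non-zero $(3,3)$-entry.

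For $Y\geq1/2$ let $a_Y=\diag(ZY,Z/Y,1)$. By Section \ref{lattices} there is a fixed compact set $\Omega\subseteq G$ such that
\begin{equation}\label{siegel}
zh\theta(b)\in\Gamma_Ha_Y\Omega\qquad\text{if }Z/2\leq z\leq Z,\quad Y<\hgt(h)\leq2Y,\quad b\in B.
\end{equation}
We need to know how often such a set covers $\Gamma\bs G$, and how much mass $\varphi_W$ has near the cusp.

\begin{sublemma}\label{sub2}
Let $\Omega\subseteq G$ be compact, $g\in G$ and $Y\geq1/2$. The number of cosets $\gamma\in\Gamma_H\bs\Gamma$ with $\gamma g\in\Gamma_Ha_Y\Omega$ is $O_\Omega(Y^2+R^2)$.
\end{sublemma}

\textbf{Proof.} We may assume that $g\in a_Y\Omega$. Write $a_Y=\diag(a_1,a_2,a_3)$. Each coset in question has a representative $\gamma\in\SL_3(\ZZ)$ lying in $a_Y\Omega\Omega^{-1}a_Y^{-1}$, so the $(i,j)$-entries of $\gamma$ and $\gamma^{-1}$ are $O(a_i/a_j)$. The last row of $\gamma$ and the last column of $\gamma^{-1}$ determine the coset $\Gamma_H\gamma$. By \eqref{ranges} the number of choices for them is
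$$\ll\prod_{i=1}^2(1+a_i)(1+a_i^{-1})\ll Y^2+Y^{-2}+Z^2+Z^{-2}\ll Y^2+R^2.$$
This proves the claim. \hfill$\square$

\begin{sublemma}\label{sub3}
For $\eta>0$ let $G(\eta)$ be the set of $g\in G$ such that $\ZZ^3g$ has a non-zero vector of length at most $(\eta|\det g|)^{1/3}$. Then
$$\int_{\Gamma\bs G(\eta)}|\varphi_W(g)|^2dg\ll T^\eps\eta.$$
In particular $\|\varphi_W\|_2\ll T^\eps$.
\end{sublemma}

\textbf{Proof.} Write $g=vhk$ with $v=\exp(v_1E_{13}+v_2E_{23})$, $h\in H$ and $k\in{\rm SO}(3)$, so that $dg=|\det h|^{-1}dv\,dh\,dk$ up to a constant. Modulo $\Gamma$ we may assume that the short vector is $e_3g$, which means $|\det h|\geq1/\eta$. It therefore suffices to integrate over $v\in(\RR/\ZZ)^2$, over $h\in\Gamma_H\bs H$ with $|\det h|\geq1/\eta$, and over $k$.

In \eqref{fourier}, different pairs $(m,\gamma)$ have different frequencies $me_2\gamma$ in $v$. We apply Parseval's identity in $v$, unfold the sum over $\gamma$, and apply Parseval's identity on $U(\ZZ)\bs U$. This bounds the integral by a constant times
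$$\int_{{\rm SO}(3)}\sum_{m,n\geq1}\frac{|A(m,n)|^2}{m^2n^2}\int_{\substack{U\bs H\\|\det h|\geq1/\eta}}|W(\diag(mn,m)hk)|^2\frac{dh}{|\det h|}\,dk.$$
The substitution $h\mapsto\diag(mn,m)^{-1}h$ multiplies $dh$ by $n$ and $|\det h|^{-1}$ by $m^2n$. We obtain
$$\int_{{\rm SO}(3)}\int_{U\bs H}\frac{|W(hk)|^2}{|\det h|}\sum_{m^2n\leq\eta|\det h|}|A(m,n)|^2\,dh\,dk\ll T^\eps\eta$$
by \eqref{RS} and $\|kW\|=1$. The last claim follows because $G(8)=G$ by Minkowski's theorem. \hfill$\square$

\subsection{The cusp}
Write $\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ is the part supported on $\hgt(h)\leq R^3$. By the Cauchy--Schwarz inequality,
$$\int_B|\ell_{\Psi_1}(\theta(b)W)|^2db\ll\int_B\int_{Z/2}^Z\int_{\hgt(h)>R^3}|\varphi_W(zh\theta(b))|^2dh\,d^\times z\,db.$$
We split the range into pieces $Y<\hgt(h)\leq2Y$ and use \eqref{siegel}. The matrix $a_Y$ has determinant $Z^2$ and a row of length $Z/Y$, so $\Gamma_Ha_Y\Omega\subseteq G(\eta)$ with $\eta\asymp ZY^{-3}$. By Sublemmas \ref{sub2} and \ref{sub3} the right hand side is
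$$\ll T^\eps\sum_{Y=2^jR^3,\ j\geq0}Y^2\cdot ZY^{-3}\ll T^\eps ZR^{-3}\leq T^\eps R^{-2},$$
as required. It remains to treat $\Psi_0$. Since $\Psi$ has mean zero and $\Psi_1$ is supported on a set of measure $O(R^{-6})$, we have
\begin{equation}\label{mean}
\int_{\mathcal X}\Psi_0(h)\,dh=-\int_{\mathcal X}\Psi_1(h)\,dh\ll R^{-3}.
\end{equation}

\subsection{Amplification}
Let $\mathcal E\subseteq\Gamma_H\bs G$ be the compact set of points $zh\theta(b)$ with $Z/2\leq z\leq Z$, $\hgt(h)\leq R^3$ and $b\in B$. Given a continuous function $\sigma$ on $B$ with $\|\sigma\|_2=1$, we define
$$F(zh\theta(b))=\overline{\omega(z)\Psi_0(h)\sigma(b)}$$
on $\mathcal E$ and $F=0$ elsewhere, and we put $\mathcal F(g)=\sum_{\gamma\in\Gamma_H\bs\Gamma}F(\gamma g)$. Then
$$\int_B\ell_{\Psi_0}(\theta(b)W)\sigma(b)\,db=\langle\varphi_W,\mathcal F\rangle.$$
By duality it suffices to show that $|\langle\varphi_W,\mathcal F\rangle|^2\ll T^\eps R^{-2}$. In the next two subsections we prove that
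\begin{equation}\label{goal}
\langle\mathcal T_{d',d}\mathcal F,\mathcal F\rangle\ll T^\eps\bigl(d^{-1/4}+R^{-6}+d^{3/2}R^{10}T^{-1/4}\bigr)\qquad(d\leq T).
\end{equation}

Assume this for the moment. Let $\mathcal P$ be the set of primes in $[R^4,2R^4]$, and let $\mathcal A=|\mathcal P|^{-1}\sum_{p\in\mathcal P}\mathcal S_p$. Its eigenvalue on $\pi$ is at least $1/2$, so Sublemma \ref{sub3} gives
$$|\langle\varphi_W,\mathcal F\rangle|^2\leq4|\langle\varphi_W,\mathcal A^*\mathcal F\rangle|^2\ll\frac{T^\eps}{|\mathcal P|^2}\sum_{p_1,p_2\in\mathcal P}|\langle\mathcal S_{p_1}\mathcal S_{p_2}^*\mathcal F,\mathcal F\rangle|.$$
By Section \ref{hecke}, each $\mathcal S_{p_1}\mathcal S_{p_2}^*$ is a combination, with bounded coefficients, of at most five operators $\mathcal T_{d',d}$ with $d\ll R^{16}$. If $p_1\neq p_2$, then $d\geq R^8$. By \eqref{goal} the last display is
$$\ll T^\eps\bigl(|\mathcal P|^{-1}+R^{-2}+R^{34}T^{-1/4}\bigr)\ll T^\eps R^{-2},$$
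because $T^{1/4}=R^{36}$. Thus the lemma follows from \eqref{goal}.

To prove \eqref{goal}, let $D=\Gamma\diag(1,d',d)\Gamma$ and unfold:
$$\langle\mathcal T_{d',d}\mathcal F,\mathcal F\rangle=\frac1d\int_{\Gamma_H\bs G}\sum_{\gamma\in\Gamma_H\bs D}F(\gamma g)\overline{F(g)}\,dg=\Sigma_H+\Sigma_{\rm gen},$$
where $\Sigma_H$ contains the terms with $\gamma\in H$. We represent each $\gamma\in D$ by an integral matrix for which $d\gamma^{-1}$ is also integral.

\subsection{The block diagonal terms}
If $\gamma\in D\cap H$, this matrix is block diagonal. The elementary divisors $d_1\mid d_2$ of its upper block and its last entry $\pm d_3$ all divide $d$. Hence $D\cap H$ is a union of $O(T^\eps)$ double cosets $\Gamma_H\diag(d_1/d_3,d_2/d_3)\Gamma_H$. Each of them leaves $b$ unchanged, dilates $z$, and acts on $L^2(\mathcal X)$ as the Hecke operator of Section \ref{lattices} with $n=d_2/d_1\leq d$. By \eqref{mean}, $\Psi_0$ is the sum of a constant $O(R^{-3})$ and a function of mean zero and norm at most $1$. It follows that
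\begin{equation}\label{SigmaH}
\Sigma_H\ll T^\eps d^{-1}(d^{3/4}+dR^{-6})=T^\eps(d^{-1/4}+R^{-6}).
\end{equation}

\subsection{The generic terms}\label{generic}
A matrix outside $H$ can return only a small part of the tube to itself.

\begin{sublemma}\label{sub4}
Let $\gamma\in D$, $\gamma\notin H$, let $b\in B$, and let $h\in\SL_2(\RR)$ have entries $O(R^3)$. Then the set of $z\in[Z/2,Z]$ with $\gamma zh\theta(b)\in H\theta(B)$ has measure $O(d^{1/2}R^4T^{-1/4})$ with respect to $d^\times z$.
\end{sublemma}

\textbf{Proof.} We may assume that the set is not empty. Put $\Pi=\gamma^{-1}E_{33}\gamma$ and
$$M(z)=(zh)^{-1}\Pi(zh)=\begin{pmatrix}*&*&x_1/z\\ *&*&x_2/z\\ zy_1&zy_2&\Pi_{33}\end{pmatrix},$$
where $x_j,y_j$ and the starred entries do not depend on $z$. Suppose that $\gamma zh\theta(b)\in H\theta(b')$ with $b'\in B$. Since $H$ commutes with $E_{33}$, we have $M(z)=\vartheta E_{33}\vartheta^{-1}$ with $\vartheta=\theta(b)\theta(b')^{-1}$. Our choice of $r$ gives $\Pi_{33}=\vartheta_{33}(\vartheta^{-1})_{33}\neq0$. Moreover, $\vartheta$ differs by $O(T^{-1/2})$ from a matrix commuting with $\tau$, and therefore
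\begin{equation}\label{trace}
\tr(M(z)\tau^j)-\tr(E_{33}\tau^j)\ll T^{-1/2}\qquad(j=1,2).
\end{equation}
By \eqref{tau} the two left hand sides have the form
\begin{equation}\label{laurent}
x_2z^{-1}+c_1+(\beta y_1+\alpha y_2)z,\qquad x_1z^{-1}+c_2+\beta y_2z
\end{equation}
with $c_1,c_2$ independent of $z$.

The matrix $\Pi$ has rank $1$ and trace $1$, and $\Pi_{33}\neq0$. If it were block diagonal, it would equal $E_{33}$, and $\gamma$ would lie in $H$. So one of $\Pi_{13},\Pi_{23},\Pi_{31},\Pi_{32}$ is non-zero, and it has modulus at least $1/d$ because $d\Pi$ is integral. Consequently one of $x_1,x_2,y_1,y_2$ has modulus $\gg(dR^3)^{-1}$. By \eqref{tauprop}, one of the four coefficients of $z^{\pm1}$ in \eqref{laurent} then has modulus $\gg\beta^2(dR^3)^{-1}\gg(dR^7)^{-1}$.

We put $z=Zs$ in the corresponding expression and multiply by $s$. By \eqref{ranges} and \eqref{trace} we obtain a polynomial in $s\in[1/2,1]$ of degree at most $2$ that has a coefficient of modulus $\gg(dR^8)^{-1}$ and is $O(T^{-1/2})$ on the set in question. If this set has measure $\delta>0$, it contains three points $s$ with mutual distances $\gg\delta$. By Lagrange interpolation all coefficients are then $O(T^{-1/2}\delta^{-2})$. Hence $\delta^2\ll dR^8T^{-1/2}$. \hfill$\square$\\

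We bound $\Sigma_{\rm gen}$ by means of the inequality
$$|F(\gamma g)F(g)|\leq|F(g)|^2\mathbf 1_{\mathcal E}(\gamma g)+|F(\gamma g)|^2\mathbf 1_{\mathcal E}(g).$$
The substitution $(g,\gamma)\mapsto(\gamma g,\gamma^{-1})$ turns the contribution of the second term into that of the first, with $D$ replaced by $D^{-1}$ and the same value of $d$. It therefore suffices to estimate
\begin{equation}\label{last}
\frac1d\int_B\int_{\mathcal X}|\sigma(b)\Psi_0(h)|^2\sum_{\substack{\gamma\in\Gamma_H\bs D\\ \gamma\notin H}}\int_{Z/2}^Z\mathbf 1_{\mathcal E}(\gamma zh\theta(b))\,d^\times z\,dh\,db.
\end{equation}
Fix $b$ and a representative $h$ with entries $O(R^3)$. If the inner integral is non-zero, then \eqref{siegel} shows that $\gamma Zh\in\Gamma_Ha_Y\Omega'$, where $\Omega'$ is a fixed compact set and $Y\in[1/2,R^3]$ is a power of $2$. We apply Sublemma \ref{sub2} to each of the $O(d^{2+\eps})$ cosets in $\Gamma\bs D$, and find that $O(T^\eps d^2R^6)$ terms $\gamma$ contribute to \eqref{last}. Each of them is bounded by Sublemma \ref{sub4}, so that
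$$\Sigma_{\rm gen}\ll T^\eps d^{-1}\cdot d^2R^6\cdot d^{1/2}R^4T^{-1/4}=T^\eps d^{3/2}R^{10}T^{-1/4}.$$
Together with \eqref{SigmaH} this proves \eqref{goal}, and hence Lemma \ref{lem3}. \hfill$\square$

\end{document}
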